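# The integral magnitude cohomology ring of a complex of oriented matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the integral magnitude cohomology ring of the tope graph of every complex of oriented matroids. This class includes oriented matroids, affine hyperplane arrangements and Cayley graphs of Coxeter groups. The nonzero structure constants are signs, given by an explicit chirotope formula. Liu found the mod 2 ring of a central arrangement and conjectured that his formula holds over $\mathbb Z$. We show that it holds up to these signs, and that the signs cannot always be removed. The smallest counterexample has five planes.

## 1. Introduction

### Previous results

Magnitude homology was introduced by Hepworth and Willerton [HW], and the cohomology ring by Hepworth [He]. Koizumi and Liu [KL] began the study of tope graphs. The best results known to me are the following.

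- Koizumi [K1] computed the integral homology *groups* for affine arrangements.
- Liu [L] split these groups into summands of rank one and determined the cohomology *ring over $\mathbb F_2$* for finite central arrangements. He conjectured that the same product formula holds over $\mathbb Z$.
- Koizumi [K2] extended the integral groups and the mod 2 ring to finite simple oriented matroids.
- Benson [Be] gave a presentation of the integral Ext ring of the nilCoxeter algebra of $S_n$, and stated the analogue for other Coxeter types. The magnitude complex of a Coxeter group is a covering of the bar complex of this algebra, so that case is implicit in his work.

### Setting

For sign vectors $X,Y\in\{+,-,0\}^E$, put $z(X)=\{e:X_e=0\}$ and $S(X,Y)=\{e:X_eY_e=-\}$. The vector $X\circ Y$ is $X$ with its zeros filled in from $Y$. We order sign vectors coordinatewise by $0<\pm$. The vectors $X\setminus F$ and $\varepsilon_FX$ are obtained by setting to zero, respectively negating, the coordinates in $F$.

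A *complex of oriented matroids* (COM) [BCK] is a set $\mathcal L$ of sign vectors, called covectors, such that for all $X,Y\in\mathcal L$:

- **(FS)** $X\circ(-Y)\in\mathcal L$.
- **(SE)** For each $e\in S(X,Y)$ there is $Z\in\mathcal L$ with $Z_e=0$ and $Z=X\circ Y$ outside $S(X,Y)$.

We allow $E$ to be infinite. We assume that any two covectors differ in finitely many coordinates, and that there is a *tope*, meaning a covector without zeros.

Topes carry the metric $d(A,B)=|S(A,B)|$. This is the path metric of the tope graph for finite simple COMs, and also for locally finite arrangements in an open convex set. The interior of the Tits cone gives the Cayley graph of any Coxeter system of finite rank.

A *flat* is a set $F=z(X)$ with $X\in\mathcal L$. The restriction $\mathcal M_F=\mathcal L|_F$ satisfies both axioms and contains $0$, so it is a finite oriented matroid. Write $\operatorname{rk}F$ for its rank. Fix a chirotope $\chi_F$ for each flat, with $\chi_\varnothing=1$. A tope $A$ is *incident* to a set $F$ if $A\setminus F\in\mathcal L$.

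For $\alpha\in\mathbb N^{\oplus E}$, let $MC_k(A,\alpha)$ be the free abelian group on tuples of topes $(A=A_0,\dots,A_k)$ with
$$A_{i-1}\ne A_i,\qquad \sum_i\mathbf 1_{S(A_{i-1},A_i)}=\alpha .$$
Every such tuple ends at $\varepsilon_\alpha A$, which is $A$ negated where $\alpha$ is odd. Say that $B$ is *between* $A$ and $C$ if $S(A,B)\cap S(B,C)=\varnothing$. The differential is $\partial=\sum_{i=1}^{k-1}(-1)^i\partial_i$, where $\partial_i$ deletes $A_i$ if it is between its neighbours and is zero otherwise.

Let $MH^*(A,\alpha)$ be the integral cohomology of this complex. The magnitude cohomology group $MH^{k,\ell}$ is the product of the $MH^k(A,\alpha)$ over all $A$ and all $\alpha$ with $\sum_e\alpha_e=\ell$. The ring structure comes from
$$(\varphi\psi)(A_0,\dots,A_{p+q})=\varphi(A_0,\dots,A_p)\,\psi(A_p,\dots,A_{p+q}).$$
Let $\iota_A$ be the idempotent dual to the tuple $(A)$.

### Results

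Call $\alpha$ *admissible* if all its level sets $U_j(\alpha)=\{e:\alpha_e\ge j\}$, $j\geq1$, are flats. Then put $\kappa(\alpha)=\sum_j\operatorname{rk}U_j(\alpha)$. For a basis $b$ of a flat containing $\operatorname{supp}\alpha$,
$$\alpha(b):=\sum_{e\in b}\alpha_e=\sum_j|b\cap U_j(\alpha)|\le\kappa(\alpha).\tag{1.1}$$
Equality holds exactly when each $b\cap U_j(\alpha)$ is a basis of $U_j(\alpha)$. Such bases exist, by successive extension.

Call admissible $\alpha,\beta$ *compatible* if $\gamma=\alpha+\beta$ is admissible and $\kappa(\gamma)=\kappa(\alpha)+\kappa(\beta)$. In that case choose an ordered basis $b$ of $\operatorname{supp}\gamma$ with $\gamma(b)=\kappa(\gamma)$. It gives equality in (1.1) for $\alpha$ and $\beta$ as well. For $\lambda\in\{\alpha,\beta,\gamma\}$ define a word in the letters of $b$, and a sign:
$$w_b(\lambda)=(b\cap U_1(\lambda))\,(b\cap U_2(\lambda))\cdots,\qquad \chi_b(\lambda)=\prod_j\chi_{U_j(\lambda)}\bigl(b\cap U_j(\lambda)\bigr).$$
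Let $\tau$ be the permutation that rearranges $w_b(\alpha)w_b(\beta)$ into $w_b(\gamma)$ and keeps equal letters in order. Put
$$\sigma(\alpha,\beta)=\operatorname{sgn}(\tau)\,\chi_b(\alpha)\,\chi_b(\beta)\,\chi_b(\gamma).\tag{1.2}$$

**Theorem A.** *For every COM there are classes $x_F\in MH^{\operatorname{rk}F,|F|}$, indexed by the flats, with $x_\varnothing=1$ and the following properties. For admissible $\alpha$ put $u_\alpha=x_{U_1(\alpha)}x_{U_2(\alpha)}\cdots$.*

1. *If $A$ is incident to every level set of $\alpha$, then $MH^*(A,\alpha)$ is infinite cyclic, lies in degree $\kappa(\alpha)$, and is generated by $u_{A,\alpha}=\iota_Au_\alpha$. Otherwise it is zero.*
2. *The sign (1.2) is independent of $b$, and*
$$u_\alpha u_\beta=\begin{cases}\sigma(\alpha,\beta)\,u_{\alpha+\beta}&\text{if $\alpha,\beta$ are compatible},\\0&\text{otherwise.}\end{cases}$$

The product $u_{A,\alpha}u_{B,\beta}$ equals $\iota_Au_\alpha u_\beta$ if $B=\varepsilon_\alpha A$, and is zero otherwise. So Theorem A is the full multiplication table. By universal coefficients it holds over every commutative ring. Over $\mathbb F_2$ it recovers the formulas of [L] and [K2], where classes are indexed by their terminal tope.

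Call a COM *sign-free* if there are generators $\pm u_{A,\alpha}$ for which every nonzero structure constant is $+1$. Liu's conjecture, as stated, says that every central arrangement is sign-free.

**Theorem B.**

1. *A central arrangement of rank at most three fails to be sign-free if and only if, in suitable coordinates, it is*
$$z\prod_{i=1}^{m-1}(x-s_iz)\prod_{j=1}^{n-1}(y-t_jz)=0\tag{1.3}$$
*with distinct $s_i$, distinct $t_j$, and $m,n\ge3$ both odd. Thus $xyz(x-z)(y-z)=0$ is a counterexample to Liu's conjecture. No counterexample has fewer hyperplanes.*
2. *A COM is not sign-free if it has flats $H\subset K\subseteq H'\subset K'$ such that the intervals $[H,K]$ and $[H',K']$ both have length two and an odd number of middle elements.*
3. *An irreducible finite Coxeter arrangement is sign-free if and only if it has rank at most three or type $B_4$, $F_4$ or $H_4$.*

The new results are the integral product formula, the extension of both groups and ring to all COMs, and Theorem B. I do not classify sign-free COMs in every rank.

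The crossing grading and the form of the periodicity statement in §3 come from [K1]. The use of cubes and of sorting comes from [L]. Lemma 2.1 is an algebraic form of the contractibility of COMs [BCK]. Our proofs do not use the theorems of these papers.

## 2. A complex of covectors

A COM is closed under composition, since $X\circ Y=X\circ-(X\circ-Y)$. Hence restriction identifies $\mathcal L_{\ge X}$ with the covector poset of $\mathcal M_{z(X)}$. The flats of $\mathcal M_F$ are the flats of $\mathcal L$ contained in $F$. Composing covectors also shows that every finite chain of flats has a tope incident to all its members. Put $\operatorname{rk}X=\operatorname{rk}z(X)$.

We will often use the following fact.

**(I)** *If $A$ is incident to $F$, then $\varepsilon_FA$ is a tope. If also $G\subseteq F$ or $G\supseteq F$, then $\varepsilon_FA$ is incident to $G$ exactly when $A$ is.*

For $G\subseteq F$ this follows from $(\varepsilon_FA)\setminus G=(A\setminus F)\circ-(A\setminus G)$ and symmetry. For $G\supseteq F$ it is immediate.

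We use three standard facts about an oriented matroid with chirotope $\chi$ [BLSWZ, §§3.5, 4.1].

- **(O1)** The covector poset is graded by the rank of zero sets, and each interval of length two has exactly two middle elements.
- **(O2)** If $b$ is an ordered basis of a corank-one flat $G$, then $e\mapsto\chi(b,e)$ is one of the two opposite covectors with zero set $G$.
- **(O3)** If $c$ is an ordered basis of the contraction by a flat $U$, then the two chirotopes of the restriction to $U$ are $\pm\chi(\,\cdot\,,c)$.

Let $X\lessdot Y$ be a cover, with $F=z(X)$ and $G=z(Y)$. By (O2) and (O3) there is a unique sign $[X:Y]$ such that
$$\chi_F(b,e)=[X:Y]\,\chi_G(b)\,Y_e\tag{2.1}$$
for all ordered bases $b$ of $G$ and all $e\in F\setminus G$.

Let $Y,Y'$ be the middle elements of an interval $[X,Z]$ of length two. Choose an ordered basis $b$ of $z(Z)$, and elements $e\in z(Y)\setminus z(Z)$ and $e'\in z(Y')\setminus z(Z)$. Applying (2.1) twice gives
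$$\chi_{z(X)}(b,e,e')=[X:Y][Y:Z]\,Z_eZ_{e'}\,\chi_{z(Z)}(b).$$
Exchanging $e$ and $e'$ yields
$$[X:Y][Y:Z]+[X:Y'][Y':Z]=0.\tag{2.2}$$

A *fibre* is a nonempty finite subset $\mathcal K\subseteq\mathcal L$ defined by prescribing the values of some coordinates. It satisfies (FS) and (SE), and it is order-convex. Let $C(\mathcal K)$ be free on $\mathcal K$, graded by rank, with
$$\partial X=\sum_{X\lessdot Y\in\mathcal K}[X:Y]\,Y.$$
This is a complex by (2.2).

**Lemma 2.1.** *The total homology of $C(\mathcal K)$ is $\mathbb Z$, generated by any maximal element of $\mathcal K$.*

*Proof.* Induct on $|\mathcal K|$, the case $|\mathcal K|=1$ being clear. Otherwise some coordinate $e$ is nonconstant on $\mathcal K$. By (FS) and (SE) it takes all three values, so it splits $\mathcal K$ into smaller fibres $\mathcal K^+,\mathcal K^-,\mathcal K^0$. There is an exact sequence
$$0\to C(\mathcal K^+)\oplus C(\mathcal K^-)\to C(\mathcal K)\to C(\mathcal K^0)\to0.$$

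Let $X$ be maximal in $\mathcal K^0$. Then $\mathcal K_{\ge X}$ is the covector poset of the contraction of $\mathcal M_{z(X)}$ by the coordinates prescribed to be zero. Only its zero covector vanishes at $e$. It has a nonzero covector, namely $X\circ Y$ for $Y\in\mathcal K^+$. So it has rank one, and $\mathcal K_{\ge X}=\{X,X^+,X^-\}$ with $X^\pm$ maximal in $\mathcal K^\pm$.

The connecting map $\mathbb Z\to\mathbb Z^2$ is therefore $(\pm1,\pm1)$. Hence both inclusions $C(\mathcal K^\pm)\to C(\mathcal K)$ are quasi-isomorphisms. Every maximal element of $\mathcal K$ is maximal in $\mathcal K^+$ or $\mathcal K^-$, which finishes the proof. ∎

For topes $A,B$, let $C(A,B)$ be free on the covectors $X\le A$ with $z(X)\subseteq S(A,B)$. Its differential is $\partial X=\sum_{X\lessdot Y\le A}[X:Y]\,Y$.

**Lemma 2.2.** *If $A\ne B$, then $C(A,B)$ is acyclic.*

*Proof.* Put $S=S(A,B)$. For $I\subseteq S$, let $\mathcal K_I$ be the fibre of covectors that agree with $B$ on $I\cup(E\setminus S)$. Each complex $N_I=C(\mathcal K_I)/\mathbb ZB$ is acyclic by Lemma 2.1. These are subcomplexes of $N_\varnothing$, spanned by subsets of its basis, and $N_I\cap N_J=N_{I\cup J}$. By Mayer–Vietoris, $\sum_{e\in S}N_{\{e\}}$ is acyclic. The quotient of $N_\varnothing$ by this sum is $C(A,B)$. ∎

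## 3. Periodicity

**Proposition 3.1.** *For each flat $F$ of rank $r$ and each tope $A$ incident to $F$, there is a class $x_{F,A}\in MH^r(A,\mathbf 1_F)$ such that*
$$x_{F,A}\cdot(-):MH^k(\varepsilon_FA,\alpha-\mathbf 1_F)\longrightarrow MH^{k+r}(A,\alpha)$$
*is an isomorphism whenever $\operatorname{supp}\alpha=F$. If $A$ is not incident to $\operatorname{supp}\alpha$, then $MC(A,\alpha)$ is acyclic.*

*Proof.* Put $x_{\varnothing,A}=\iota_A$. Now let $F=\operatorname{supp}\alpha$ be nonempty.

Let $D(A,\alpha)$ be free on the symbols $(X\mid B_0,\dots,B_q)$, where $X\le A$ is a covector, the $B_i$ are topes with consecutive terms distinct, and
$$z(X)\subseteq S(A,B_0),\qquad \sum_{i=0}^q\mathbf 1_{S(B_{i-1},B_i)}=\alpha .$$
Here $B_{-1}=A$, and $B_0=A$ is allowed. The symbol has degree $\operatorname{rk}X+q$.

Let $d'$ act on $X$ by the differential of $C(A,B_0)$. Let $d''=\sum_{i=0}^{q-1}(-1)^i\partial_i$, where $\partial_i$ deletes $B_i$ if it is between $B_{i-1}$ and $B_{i+1}$ and is zero otherwise. These are commuting differentials. Put $d=d'+(-1)^{\operatorname{rk}X}d''$.

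*Step 1: the rows.* Define a surjective chain map $\pi:D(A,\alpha)\to MC(A,\alpha)$ by
$$\pi(A\mid A,B_1,\dots,B_q)=(A,B_1,\dots,B_q),$$
and by zero on symbols with $B_0\ne A$. Filter its kernel by $q$. The graded pieces are sums of shifts of complexes $C(A,B_0)$ with $B_0\neq A$. By Lemma 2.2, $\pi$ is a quasi-isomorphism.

*Step 2: the columns.* Every symbol has $z(X)\subseteq F$. Fix $X$ with $G=z(X)\subsetneq F$. We show that the symbols with this $X$ span an acyclic complex under $d''$.

Since $\alpha$ is nonzero somewhere outside $G$, each symbol has a least index $j$ with $B_j\not\ge X$. Filter by $q-j$. On the associated graded complex only the $\partial_i$ with $i<j$ survive.

Put $P=X\circ B_j$. This tope is between $C$ and $B_j$ for every tope $C\ge X$. It is also the only tope $\ge X$ that is between $P$ and $B_j$. Call a symbol *marked* if $j\ge1$ and $B_{j-1}=P$. On the associated graded complex we have:

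- The unmarked symbols span a subcomplex, by the second property of $P$.
- For a marked symbol, the nonzero faces $\partial_i$ with $i<j-1$ are marked.
- The face $\partial_{j-1}$ is a bijection from marked to unmarked symbols. Its inverse inserts $P$ before $B_j$. This is also legitimate for $j=0$, because $P$ agrees with $B_j$ on $G$.

So the associated graded complex is the mapping cone of an isomorphism, and it is acyclic.

Filtering by $\operatorname{rk}X$ now shows that the symbols with $z(X)\ne F$ span an acyclic subcomplex of $D(A,\alpha)$. If $A$ is not incident to $F$, this subcomplex is everything. That proves the last assertion of the proposition.

If $A$ is incident to $F$, the remaining symbols have $X=A\setminus F$ and $B_0=\varepsilon_FA$, and $\partial_0$ vanishes on them. Projecting to these symbols and forgetting $X$ gives a quasi-isomorphism of degree $-r$,
$$\rho:D(A,\alpha)\to MC(\varepsilon_FA,\alpha-\mathbf 1_F),\qquad \rho d=(-1)^r\partial\rho .$$

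*Step 3: products.* Cochains on the complexes $D(A,\cdot)$ form a right module over magnitude cochains. For $\psi$ of degree $s$, the action is
$$(f\psi)(X\mid B_0,\dots,B_{q+s})=f(X\mid B_0,\dots,B_q)\,\psi(B_q,\dots,B_{q+s}).$$
Splitting the sum that defines $d''$ gives $\delta(f\psi)=(\delta f)\psi+(-1)^{\deg f}f\,\delta\psi$. Also $\pi^*(\varphi\psi)=(\pi^*\varphi)\psi$.

Let $\zeta=\rho^*\iota_{\varepsilon_FA}$. This is the cocycle on $D(A,\mathbf 1_F)$ dual to $(A\setminus F\mid\varepsilon_FA)$. Define $x_{F,A}$ by
$$\pi^*x_{F,A}=(-1)^{r(r+1)/2}[\zeta].\tag{3.1}$$
For a cochain $\psi$ on $MC(\varepsilon_FA,\alpha-\mathbf 1_F)$ we have $\zeta\psi=\rho^*\psi$. So multiplication by $x_{F,A}$ is the isomorphism $\pm(\pi^*)^{-1}\rho^*$. ∎

**Proof of Theorem A(1).** Put $x_F=\sum_Ax_{F,A}$, summed over the topes incident to $F$. If $F=U_1(\alpha)$, then $U_j(\alpha-\mathbf 1_F)=U_{j+1}(\alpha)$. The statement follows from Proposition 3.1 and (I), by induction on $\max_e\alpha_e$. ∎

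Each $MC(A,\alpha)$ is free of finite rank, so the magnitude homology groups are free as well.

## 4. Restriction to cubes

Consider a *flag* $A=X_0\gtrdot X_1\gtrdot\dots\gtrdot X_r$, where $A$ is a tope. Put $F_i=z(X_i)$ and $F=F_r$. Call the sets $S_i=F_i\setminus F_{i-1}$ *blocks*. Every transversal of the blocks is a basis of $\mathcal M_F$.

Let $Q$ be the *cube* of the $2^r$ vectors obtained from $A$ by negating unions of blocks. They are topes by (I). Restriction of cochains to $Q$ induces a homomorphism of magnitude cohomology rings.

The cube is itself the tope set of a COM. Its covectors agree with $A$ outside $F$, and with $A$, $-A$ or $0$ on each block. So §3 applies to $Q$.

For $e\in S_i$, let $\theta_e$ be the 1-cocycle on $Q$ with value $C_e$ on each pair $(C,\varepsilon_{S_i}C)$ and value zero on all other pairs. If $e\in S_i$ and $f\in S_j$ with $i\ne j$, then in cohomology
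$$\theta_e\theta_f=-\theta_f\theta_e.\tag{4.1}$$
Indeed, $\theta_e\theta_f+\theta_f\theta_e$ is the coboundary of the cochain $(C,\varepsilon_{S_i\cup S_j}C)\mapsto-C_eC_f$.

**Lemma 4.1.** *If $e_i\in S_i$ for each $i$, then*
$$x_{F,A}|_Q=\chi_F(e_1,\dots,e_r)\,\iota_A\theta_{e_1}\cdots\theta_{e_r}.$$

*Proof.* The homology of $Q$ is free, so it suffices to evaluate both sides on an arbitrary cycle $\omega\in MC_r(A,\mathbf 1_F)$ supported in $Q$.

Consider the subcomplex of $D(A,\mathbf 1_F)$ in which all $B_i$ lie in $Q$, while $X$ still ranges over $\mathcal L$. Step 1 above applies to it. So $\omega$ lifts to a cycle $\tilde\omega$ in this subcomplex.

Put $A_p=\varepsilon_{F_p}A$, and let $c_p$ be the coefficient of $(X_p\mid A_p,\dots,A_r)$ in $\tilde\omega$. We compute the coefficient of $(X_{p-1}\mid A_p,\dots,A_r)$ in $d\tilde\omega=0$.

- A contribution from $d'$ comes from a covector $Y\le A$ of rank $p$ with $z(Y)\subseteq F_p$. This forces $Y=X_p$.
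- No element of $Q$ is strictly between $A_i$ and $A_{i+1}$. So a contribution from $d''$ deletes a first entry $B_0\in Q$ with $F_{p-1}\subseteq S(A,B_0)\subsetneq F_p$. This forces $B_0=A_{p-1}$.

Hence $[X_p:X_{p-1}]\,c_p+(-1)^{p-1}c_{p-1}=0$. Using (3.1) and then (2.1), we get
$$\langle x_{F,A},\omega\rangle=(-1)^{r(r+1)/2}c_r=c_0\prod_{p=1}^r[X_p:X_{p-1}]=c_0\,\chi_F(e_1,\dots,e_r)\prod_{p=1}^rA_{e_p}.$$
Since $c_0$ is the coefficient of $(A_0,\dots,A_r)$ in $\omega$, we also have $\langle\iota_A\theta_{e_1}\cdots\theta_{e_r},\omega\rangle=c_0\prod_pA_{e_p}$. ∎

A union of $k$ blocks has rank at least $k$ in $\mathcal M_F$. Call it *tight* if its rank is exactly $k$.

**Lemma 4.2.** *Let $U$ be tight, and let $(e_1,\dots,e_k)$ be a transversal of its blocks, in any order. Then every $C\in Q$ is incident to $U$, and*
$$x_U|_Q=\chi_U(e_1,\dots,e_k)\,\theta_{e_1}\cdots\theta_{e_k}.$$

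*Proof.* We claim that for each $l\le k$ and each $C\in Q$, some covector vanishes at $e_1,\dots,e_l$ and agrees with $C$ outside the blocks of these elements. For $l=0$ take $C$ itself. For the inductive step, take the covectors already found for $C$ and for $C$ with the block of $e_{l+1}$ negated, and apply (SE) at $e_{l+1}$.

For $l=k$, the zero set of this covector is a flat that lies in $U$ and contains a basis of $U$. So the covector is $C\setminus U$.

By submodularity, the ranks of $U\cap F_i$ and $U\cup F_i$ sum to at most $k+i$. This is their total number of blocks, so $U\cap F_i$ is tight. The distinct covectors among the $C\setminus(U\cap F_i)$ therefore form a flag from $C$ to $C\setminus U$. Its cube contains every tuple in $Q$ that starts at $C$ and has crossing vector $\mathbf 1_U$.

Lemma 4.1, applied to these flags, gives the formula when the blocks are in increasing order. By (4.1), the right side does not depend on the order. ∎

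Apply Theorem A(1) and Lemma 4.2 to the COM of $Q$ itself. Together with (4.1), this gives:

**(M)** *If $b$ is a transversal of the blocks and $\Theta$ is any word in the $\theta_e$, $e\in b$, then $\iota_A\Theta$ has infinite order.*

## 5. The product formula

**Proof of Theorem A(2).** Put $\gamma=\alpha+\beta$ and $F=\operatorname{supp}\gamma$. The class $\iota_Au_\alpha u_\beta$ lies in $MH^{\kappa(\alpha)+\kappa(\beta)}(A,\gamma)$. By part (1), this group is zero unless $\alpha,\beta$ are compatible and $A$ is incident to all level sets of $\gamma$. Assume both conditions. Then
$$\iota_Au_\alpha u_\beta=N\,\iota_Au_\gamma\quad\text{for some }N\in\mathbb Z.$$

Refine the chain of covectors $A\setminus U_j(\gamma)$ to a flag from $A$ to $A\setminus F$, with cube $Q$. Every transversal $b$ satisfies $\gamma(b)=\kappa(\gamma)$. By (1.1) and compatibility, $|b\cap U|=\operatorname{rk}U$ for every level set $U$ of $\alpha$, $\beta$ or $\gamma$. This number is independent of the transversal, so $U$ is a union of blocks, and it is tight.

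Fix a transversal $b$, in any order. For a word $w$ in its letters, let $\theta_w$ be the corresponding product. Lemma 4.2 gives
$$u_\lambda|_Q=\chi_b(\lambda)\,\theta_{w_b(\lambda)}\qquad(\lambda=\alpha,\beta,\gamma).$$
The permutation $\tau$ can be carried out by adjacent transpositions of distinct letters. So (4.1) gives $\theta_{w_b(\alpha)}\theta_{w_b(\beta)}=\operatorname{sgn}(\tau)\,\theta_{w_b(\gamma)}$. By (M), $N$ equals the sign (1.2) computed with $b$.

It remains to treat ordered bases of maximal $\gamma$-weight that are not transversals. The bases of maximal weight are the bases of a matroid. So each is joined to an ordered transversal by single exchanges among such bases, with the new element put in the position of the old one.

Let $b'$ arise from $b$ by replacing $e$ with $f$ in this way. Both bases maximize $\alpha$ and $\beta$. Hence $\alpha_e=\alpha_f$ and $\beta_e=\beta_f$, so $\tau$ is unchanged. By (O3), the factor of (1.2) belonging to a level set that contains $e$ is multiplied by $\chi_F(b)\chi_F(b')$. The other factors do not change. The number of affected factors is $\alpha_e+\beta_e+\gamma_e$, which is even. So (1.2) is unchanged. ∎

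Following [L], call flats $F,G$ a *closed modular pair* if $F\cup G$ is a flat and $\operatorname{rk}F+\operatorname{rk}G=\operatorname{rk}(F\cup G)+\operatorname{rk}(F\cap G)$. This says exactly that $\mathbf 1_F,\mathbf 1_G$ are compatible. Put
$$c(F,G)=\operatorname{rk}F\cdot\operatorname{rk}G-\operatorname{rk}(F\cap G).$$

**Corollary 5.1.** *If $(F,G)$ is not closed modular, then $x_Fx_G=0$. If it is, then*
$$x_Fx_G=\sigma(\mathbf 1_F,\mathbf 1_G)\,x_{F\cup G}\,x_{F\cap G}=(-1)^{c(F,G)}x_Gx_F.\tag{5.1}$$
*For finite $E$, the ring is presented by the generators $\iota_A,x_F$, these relations, and the following ones:*

- *$x_\varnothing=1$, and the $\iota_A$ are orthogonal idempotents with sum $1$;*
- *$\iota_Ax_F=x_F\iota_{\varepsilon_FA}$ if $A$ is incident to $F$, and $\iota_Ax_F=0$ otherwise.*

*Proof.* The relations follow from Theorem A. For the last equality in (5.1), note that interchanging the words $b\cap F$ and $b\cap G$ takes $c(F,G)$ transpositions of distinct letters.

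In the abstract ring, idempotents can be moved to the left of any word. Consider a word $x_{F_1}\cdots x_{F_k}$ with an adjacent pair $F\not\supseteq G$. Either the word is zero, or up to sign the pair can be replaced by $(F\cup G,F\cap G)$. This *sorting move* lowers $\sum_i i|F_i|$, so sorting ends at the level sets of $\sum_i\mathbf 1_{F_i}$. By (I), the abstract ring is then spanned by the elements $u_{A,\alpha}$ of Theorem A(1). These map to a basis. ∎

## 6. When the signs can be removed

### An obstruction

**Lemma 6.1.** *Let $A$ be a tope. Let $F_1,\dots,F_k$ and $G_1,\dots,G_l$ be flats with $\sum_i\mathbf 1_{F_i}\equiv\sum_j\mathbf 1_{G_j}\equiv0\pmod2$. Put*
$$A_{ij}=\varepsilon_{F_1}\cdots\varepsilon_{F_{i-1}}\varepsilon_{G_1}\cdots\varepsilon_{G_{j-1}}A.$$
*Suppose that every $(F_i,G_j)$ is closed modular, and that $A_{ij}$ is a tope incident to $F_i\cup G_j$ and $F_i\cap G_j$. If the COM is sign-free, then $\sum_{i,j}c(F_i,G_j)$ is even.*

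*Proof.* Write the sign-free generator of $MH^*(C,\mathbf 1_F)$ as $s(F,C)\,x_{F,C}$. By Theorem A, both $\iota_{A_{ij}}x_{F_i}x_{G_j}$ and $\iota_{A_{ij}}x_{G_j}x_{F_i}$ are nonzero. The two corresponding products of sign-free generators are equal. So (5.1) gives
$$s(F_i,A_{ij})\,s(G_j,A_{i+1,j})\,s(G_j,A_{ij})\,s(F_i,A_{i,j+1})=(-1)^{c(F_i,G_j)},$$
with indices read cyclically. Multiply over all $i,j$. The factors on the left cancel in pairs. ∎

**The arrangements (1.3).** Order the $s_i$ and the $t_j$ increasingly. Let $p$, $e_i$, $f_j$ be the planes $z=0$, $x=s_iz$, $y=t_jz$. The sets
$$L=\{p,e_1,\dots,e_{m-1}\},\qquad L'=\{p,f_1,\dots,f_{n-1}\}$$
are flats of rank two.

In the slice $z=1$, the chambers form an $m\times n$ grid $R_{ij}$, numbered by increasing $x$ and $y$. Take $A=R_{11}$ and the sequences
$$(F_i)=(e_1,\dots,e_{m-1},L',E),\qquad(G_j)=(f_1,\dots,f_{n-1},L,E).$$
Both have sum $2\cdot\mathbf 1_E$. We have $A_{ij}=R_{ij}$ for $i\le m$ and $j\le n$, while $A_{m+1,j}=-A_{1j}$ and $A_{i,n+1}=-A_{i1}$.

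All pairs $(F_i,G_j)$ are closed modular. The required incidences follow from these observations and central symmetry:

- For $i<m$, the plane $e_i$ is a wall of $R_{ij}$. For $j<n$, so is $f_j$. When both hold, they meet in a corner of $R_{ij}$.
- The closure of $R_{mj}$ contains $(1,0,0)$, so $R_{mj}$ is incident to $L'$. Likewise $R_{in}$ is incident to $L$.
- The closure of $R_{mn}$ contains $(1,1,0)$, so $R_{mn}$ is incident to $L\cap L'=\{p\}$.
- Every chamber is incident to $E$.

The numbers $c(e_i,f_j)$, $c(e_i,L)$, $c(L',f_j)$ and $c(L',L)$ are odd, and $c(F,E)=2\operatorname{rk}F$ is even. So $\sum c(F_i,G_j)\equiv mn\pmod 2$. By Lemma 6.1, the arrangement is not sign-free when $mn$ is odd.

**Proof of Theorem B(2).** Choose a tope $A$ incident to all four flats. The nonzero covectors of the rank-two oriented matroid $\mathcal M_K/H$ form a polygon. Going halfway round it orders the middle flats $L_1,\dots,L_m$ of $[H,K]$ so that the following holds. The vectors $C_0=A$ and $C_i=\varepsilon_{L_i\setminus H}C_{i-1}$ are topes incident to $H$ and $K$, and $C_{i-1}$ is incident to $L_i$.

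Take
$$(F_i)=(L_1,H,L_2,H,\dots,L_m,H,K,H).$$
By (I), each $A_{i1}$ is a tope incident to $F_i$. The sequence has even length, its indicator vectors sum to zero mod 2, and $\sum_i\operatorname{rk}F_i\equiv m$. Construct $(G_j)$ in the same way from $[H',K']$, which has $n$ middle elements.

Every $F_i$ is contained in every $G_j$, so $A_{ij}\setminus G_j=A_{1j}\setminus G_j\in\mathcal L$. By (I) and induction on $j$, each $A_{ij}$ is a tope incident to both $F_i$ and $G_j$. Finally,
$$\sum_{i,j}c(F_i,G_j)=\Bigl(\sum_i\operatorname{rk}F_i\Bigr)\Bigl(\sum_j(\operatorname{rk}G_j-1)\Bigr)\equiv mn\equiv1\pmod 2 .$$
Lemma 6.1 finishes the proof. ∎

### Removing the signs

Now let $\mathcal L$ come from a finite central arrangement. We call flats of rank 1, 2 and 3 *points*, *lines* and *planes*. The construction below is a variant of the Jordan–Wigner transformation.

For $a\in\mathbb F_2^E$ put $a(F)=\sum_{e\in F}a(e)$ and
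$$h_a=\sum_A\Bigl(\prod_{a(e)=1}A_e\Bigr)\iota_A .$$
Then $x_Fh_a=(-1)^{a(F)}h_ax_F$.

Suppose that elements $v_F=\pm h_{a_F}x_F$, with $v_\varnothing=1$, satisfy
$$v_Fv_G=v_{F\cup G}\,v_{F\cap G}\tag{6.1}$$
for all ordered closed modular pairs. Then the arrangement is sign-free. To see this, take the generators $\iota_Av_{U_1(\alpha)}v_{U_2(\alpha)}\cdots$. In a nonzero product of the $v_F$, every adjacent pair is closed modular. So (6.1) sorts the product without introducing signs.

Call a family $(a_F)$, indexed by the nonempty connected flats, *good* if
$$a_F(G)+a_G(F)\equiv c(F,G)\pmod 2\tag{6.2}$$
whenever $F,G$ are nested or are the two connected components of a flat. By (5.1), condition (6.2) makes $v_F$ and $v_G$ commute. Given a good family, define $v_F$ for a disconnected flat as the product over its components. By (5.1), it again has the form $\pm h_ax_F$.

Call a closed modular pair $(F,G)$ *split* if each component of $F\cup G$ lies in $F$ or in $G$. In that case the components of $F$ and $G$ form the same multiset as the components of $F\cup G$ and $F\cap G$. Any two of them are nested or are the two components of a flat. So **a good family satisfies (6.1) for every split pair.**

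Order $E$ linearly. Call $a_e$ *standard* if $a_e(f)=1$ for $f<e$ and $a_e(f)=0$ for $f>e$. Standard vectors satisfy (6.2) for any two points. The value $a_e(e)$ is free, so we may prescribe $a_e(E)$.

**Proof of Theorem B(1).** We have shown that (1.3) is not sign-free when $mn$ is odd. For the converse we first construct good families in three cases, which cover all arrangements of rank at most three.

- *Boolean arrangements, of any rank.* Take standard $a_e$.
- *A connected line $L$, possibly with one coloop $g$.* Take $a_L=\mathbf 1_L$ and $a_g=0$. For $e\in L$ take $a_e=\mathbf 1_{E\setminus L}$.
- *Rank three without coloops.* Take $a_E=0$ and standard $a_e$ with $a_e(E)=0$. For a connected line $L$, put $a_L(e)=1+a_e(L)$ for $e\in L$, and extend $a_L$ outside $L$ so that $a_L(E)=0$.

A connected line is not a union of two proper flats. So a non-split pair occurs only in the third case, and consists of two connected lines with $L\cup L'=E$ and $L\cap L'=\{p\}$. The arrangement then has the form (1.3), with $m=|L|$ and $n=|L'|$. All other lines have two points and avoid $p$. Hence $(L,L')$ and $(L',L)$ are the only non-split pairs.

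Assume that $mn$ is even. In $\mathbb F_2$ we have
$$a_L(L')=a_L(L\setminus p)=(m-1)+\sum_{e\in L\setminus p}a_e(L'\setminus p).$$
Adding the symmetric identity gives
$$a_L(L')+a_{L'}(L)=(m-1)+(n-1)+(m-1)(n-1)=mn-1=1.$$
So $v_L$ and $v_{L'}$ commute.

Now replace $a_p$ by $a_L+a_{L'}$, leaving the other vectors fixed. The family remains good: we have $a_p(E)=0$, and
$$a_p(L)+a_L(p)=a_L(L\setminus p)+a_{L'}(L)=1,$$
and similarly for $L'$. By (5.1), $v_Lv_{L'}=\pm v_Ev_p$ with a constant sign. Choosing the sign of $v_p$ makes it $+$. Thus (6.1) holds for all closed modular pairs.

Finally, an arrangement of at most four hyperplanes is Boolean or has rank at most three, whereas (1.3) has at least five hyperplanes. ∎

**Proof of Theorem B(3).** We first show that every closed modular pair $(F,G)$ in a finite Coxeter arrangement is split. Choose a chamber $C$ incident to $F\cup G$ and $F\cap G$. It is incident to $F$ and $G$ too, since $\iota_Cx_Fx_G$ and $\iota_Cx_Gx_F$ are nonzero.

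Relative to $C$, the flats $F$, $G$ and $F\cup G$ correspond to standard parabolic subgroups $W_I$, $W_J$ and $W_{I\cup J}$. Each component of the Coxeter graph on $I\cup J$ is the support of a root, whose hyperplane lies in $F$ or in $G$. So that component lies in $I$ or in $J$, and the pair is split.

A good family therefore suffices. In rank at most three one was constructed above.

In rank four, take $a_E=0$ and standard $a_e$ with $a_e(E)=1$. For a connected plane $P$, put $a_P(e)=a_e(P)$ for $e\in P$, and extend $a_P$ so that $a_P(E)=1$.

Let $L$ be a connected line that has $m$ points and lies in $n$ planes. Put $t=\sum_{e\in L}a_e$. The sets $P\setminus L$, for planes $P\supset L$, partition $E\setminus L$. So we can choose $a_L$ with
$$a_L(e)=1+a_e(L)\quad(e\in L),\qquad a_L(P\setminus L)=m+t(P\setminus L)\quad(P\supset L).$$
If $P$ is connected, then $a_L(P)=t(P)=a_P(L)$. If $P=L\cup\{g\}$, then $a_L(g)=m+t(g)=a_g(L)$. So all the conditions (6.2) hold, except possibly $a_L(E)=0$. We compute
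$$a_L(E)=(n+1)m+t(E)=mn .$$
Thus the family is good if $mn$ is even for every connected line.

The lines with $m$ odd in the irreducible types of rank four are listed below. Here $n$ is the number of hyperplanes in the restriction to $\bigcap L$. It is immediate in coordinates for the classical types, and is given by [OT, Appendix C] for $F_4$ and $H_4$.

| Type | $A_4$ | $D_4$ | $B_4$ | $F_4$ | $H_4$ |
|---|---|---|---|---|---|
| $(m,n)$ | $(3,3)$ | $(3,3)$ | $(3,4)$ | $(3,6)$ | $(3,12)$, $(5,10)$ |

Hence $B_4$, $F_4$ and $H_4$ are sign-free. Every other irreducible type of rank at least four has a flat $K'$ of type $A_4$ or $D_4$. Theorem B(2) applies to it, with $H=\varnothing$ and with $K=H'$ a line of type $A_2$ in $K'$. ∎
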